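\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Quantum Computation with Superposed Coherent States of Any Amplitude and Any Loss Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linear optics, click detectors and superpositions of two coherent states of any fixed non-zero amplitude suffice for scalable quantum computation whenever the product of the source and detector efficiencies exceeds $1/2$. Reliable logical qubits are impossible at or below this value. The same threshold holds for a wide class of single mode sources, including single photons, for which the best previous figure was $2/3$.
\end{abstract}

\maketitle

Light is easy to interfere and to detect, but it is also easy to lose. Since Knill et al.\ \cite{KLM} established that linear optics can support quantum computation, a central question has been how good the sources and detectors must be. The question is especially pressing for the scheme of Ralph, Munro and Milburn \cite{RMM}, whose only non-classical resource is the ``cat'' state $\ket{0}+\ket{\alpha}$. Their gates need $\alpha\gg1$, and they rely on measurements of photon number parity, which a single lost photon reverses.

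In this letter we remove both restrictions. Cat states of any amplitude are sufficient, the detectors need not resolve photon number, and any loss below one half can be tolerated at the sources and detectors. The figure of one half is optimal. It also applies to single photons, to squeezed light, and to every other non-classical pure state whose photon number distribution decays faster than exponentially.

The amplitude needed for coherent state computation was lowered to $\alpha>2$ in Ref.~\cite{R03}, for qubits $\ket{\pm\alpha}$. Lund et al.\ \cite{Lund} lowered it to $\alpha>1.2$, with an estimated loss threshold of $5\times10^{-4}$. Hybrid encodings have since reached $0.89\%$ \cite{hybrid}. These estimates are for schemes of modest overhead and also allow for in-line loss. The closest comparison is instead with Varnava et al.\ \cite{VBR}, who took the linear optics to be ideal, as we do. They showed that single photons suffice if the source and detector efficiencies have a product above $2/3$, and this remains the figure quoted in current reviews \cite{review}. The value $1/2$ has been reached when ideal encoded states are supplied \cite{tree,Hilaire}, and with sources of entangled photon pairs \cite{Gong,Wei}. To our knowledge it has not been reached with cat states or with unentangled single photons.

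Let us fix the rules. Every source emits the same single mode pure state $\ket{\psi}$, which then suffers a loss of transmission $\eta_S$. The circuit may use vacuum modes, beamsplitters, phase shifters and displacements, with storage and switching under reliable classical control. These components are taken to be ideal until the end of the letter. Each detector has efficiency $\eta_D$ and reports only whether it has clicked. We write $\eta=\eta_S\eta_D$ and $\hat n=a^\dagger a$. Our result is the following.

{\em Let $\ket{\psi}$ be a squeezed Gaussian state, or any state other than a coherent state for which}
\begin{equation}
\bra{\psi}t^{\hat n}\ket{\psi}<\infty\quad\mbox{for all } t>1 .
\label{tail}
\end{equation}
{\em If $\eta>1/2$, any quantum circuit with $L$ gates and waiting steps can be simulated to any fixed accuracy using $L\,\mathrm{polylog}\,L$ sources, detectors and optical elements. For single photon sources no displacements are needed. If $\eta\le1/2$, no scheme can entangle two logical qubits and then measure them separately well enough to violate the CHSH inequality.}

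Eq.~\ref{tail} holds for every finite superposition of coherent states or of number states. We first prove the result for the even cat state $\ket{\alpha}+\ket{-\alpha}$ with any $\alpha>0$, which is a displaced form of the resource of Ref.~\cite{RMM}. We then reduce the other sources to this one.

Equal loss on all modes commutes with a passive network, leaves the vacuum unchanged, and merely rescales a displacement. Following each branch of the feed-forward, we can therefore move the source loss to the detectors. From now on the sources are perfect and the detectors have efficiency $\eta$. The pure states described below belong to this picture. The physical states are their images under the source loss, so there is no conflict with the fact that linear optics cannot raise the efficiency of a source \cite{Berry}.

Our basic operation is weak {\em photon subtraction}, whose accuracy does not depend on $\eta$. Reflect a fraction $r$ of a mode onto a detector and keep the event in which it clicks. The resulting map is
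\begin{equation}
\Lambda_r(\rho)=\sum_{k\ge1}\left[1-(1-\eta)^k\right]\frac{r^k}{k!}\,
(1-r)^{\hat n/2}a^k\rho\, a^{\dagger k}(1-r)^{\hat n/2}.
\label{sub}
\end{equation}
Let $\rho=\ket{\Psi}\bra{\Psi}$ be a state of any number of modes with finite photon number moments. Since $1-(1-\eta)^k\le\eta k$, the trace of Eq.~\ref{sub} is at most $\eta r\,\Tr a\rho a^\dagger$. As $r\to0$ the $k=1$ term, divided by $\eta r$, tends to $a\rho a^\dagger$ and so exhausts this bound. The other terms are positive, hence
\begin{equation}
\Lambda_r(\rho)/(\eta r)\to a\rho a^\dagger
\label{limit}
\end{equation}
in trace norm.

An interferometer and a displacement, undone afterwards, replace $a$ by $A-z$. Here $A$ is any normalised linear combination of annihilation operators and $z$ is any complex number. Every polynomial $f$ factorises, so a sequence of subtractions implements the {\em filter} $f(A)$, up to a constant, as accurately as we wish. The reflectivities are chosen from the last to the first, so that each stage is a fixed bounded map when the limit in the preceding stage is taken. By linearity the convergence is uniform on any finite dimensional space of such inputs. The use of displaced subtractions for state engineering and for gates on coherent state qubits is due to Refs.~\cite{FGC,Marek}.

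Call a pure state {\em preparable} if, for every $\delta>0$, some finite circuit heralds with non-zero probability a state within trace distance $\delta$ of it. Products, factors and norm limits of preparable states are preparable, as are their images under linear optics. So is the image under a filter, if it is non-zero. To see this, fix the filter first and then make the input error small compared with its success probability.

Now take $m$ even cat states with amplitudes $\beta_1,\dots,\beta_m$. Their product is the equal superposition of the $2^m$ linearly independent states $\ket{\sigma_1\beta_1,\dots,\sigma_m\beta_m}$, with $\sigma_j=\pm1$. The mode
\begin{equation}
A\propto\sum_{j=1}^m 2^j a_j/\beta_j
\label{A}
\end{equation}
has a different eigenvalue on each of these. By Lagrange interpolation, every operator that is diagonal in this basis acts as a filter $f(A)$. It follows that {\em every state in the span of this basis is preparable}. In particular we can prepare $\ket{\alpha}^{\otimes m}+\ket{-\alpha}^{\otimes m}$, which an interferometer turns into an even cat state of amplitude $\sqrt m\,\alpha$. Arbitrarily large amplitudes are therefore available.

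Let us next consider the encoding and its readout. For an amplitude $\beta$ put $N=\beta^2$ and
\begin{equation}
\ket{\pm}=\frac{\ket{\beta}\pm\ket{-\beta}}{\sqrt{2(1\pm e^{-2N})}} .
\end{equation}
These states are exactly orthonormal. We define $X\ket{\pm}=\pm\ket{\pm}$ and $Z\ket{\pm}=\ket{\mp}$. We also put $\kappa=2\eta-1$, and assume $\kappa>0$.

To measure $X$ we take the parity of the number of detected photons. Suppose for the moment that this number is resolved. The measurement is diagonal in the number basis, and the mean of the recorded sign is $\langle(-\kappa)^{\hat n}\rangle$. This equals $\cosh\kappa N/\cosh N$ for $\ket{+}$ and $-\sinh\kappa N/\sinh N$ for $\ket{-}$ (compare Ref.~\cite{Lund}). In both cases the result is biased towards the correct sign by at least
\begin{equation}
\lambda_X=\frac{\sinh\kappa N}{\sinh N}\ge 2e^{-N}\sinh\kappa N .
\label{lx}
\end{equation}
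With click detectors we spread the mode evenly over $J$ of them and count the clicks. This measurement is still diagonal in the number basis. The count changes only if two photons share a detector, which has probability at most $\langle\hat n(\hat n-1)\rangle/2J=N^2/2J$.

To measure $Z$ we use a symmetrised Kennedy receiver \cite{Kennedy}. Choose a sign $\sigma$ at random, displace by $-\sigma\beta$, and report $\sigma$ if there is no click and $-\sigma$ otherwise. The mean result is the expectation of $O=Q_+-Q_-$, where $Q_\pm=D(\pm\beta)(1-\eta)^{\hat n}D(\mp\beta)$. Using $Q_\pm\ket{\pm\beta}=\ket{\pm\beta}$ we find $\bra{\pm\beta}O\ket{\pm\beta}=\pm(1-e^{-4\eta N})$ and $\bra{-\beta}O\ket{\beta}=0$. On the qubit, therefore, $O=\lambda_Z Z$ with
\begin{equation}
\lambda_Z=\frac{1-e^{-4\eta N}}{\sqrt{1-e^{-4N}}}\ge1-e^{-4\eta N}.
\label{lz}
\end{equation}

For large $N$ the $X$ measurement is almost random and the $Z$ measurement is almost perfect. We trade one against the other with a repetition code \cite{Glancy}. A {\em block} is the qubit
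\begin{equation}
\ket{\pm}_B=\ket{\pm}^{\otimes n},\qquad n=\lceil e^{2N}\rceil\le 2e^{2N}.
\label{block}
\end{equation}
Its $X$ value is the majority of the $n$ individual $X$ results, and its $Z$ value is the product of the $n$ individual $Z$ results. Each of these acts on the block as an ideal measurement followed by a classical error. Hoeffding's inequality and Eqs.~\ref{lx} and \ref{lz} bound the error probabilities by
\begin{align}
p_X&\le e^{-n\lambda_X^2/2}+\frac{nN^2}{2J}\le e^{-2\sinh^2\kappa N}+\frac{nN^2}{2J},\label{px}\\
p_Z&=\frac{1-\lambda_Z^n}{2}\le\frac n2\,e^{-4\eta N}\le e^{-2\kappa N}.\label{pz}
\end{align}
Both can be made as small as we like by taking first $N$ and then $J$ large. This is where the threshold arises. The majority vote needs $n\gg e^{4(1-\eta)N}$, the product needs $n\ll e^{4\eta N}$, and the two requirements are compatible when $\eta>1/2$.

We now need a two qubit operation. We begin with a {\em heralded Bell test} on two blocks with the same parameters, which is accurate but seldom succeeds. The operator $\hat Z=\prod_j(a_j/\beta)$ on one block satisfies $\hat Z\ket{+}_B=\tau\ket{-}_B$ and $\hat Z\ket{-}_B=\tau^{-1}\ket{+}_B$, where $\tau=(\tanh N)^{n/2}$. Let a prime denote the second block. The operator $F=\hat Z+\hat Z'$ is diagonal in the coherent state basis, so it is a filter. On the two block qubits it acts as
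\begin{equation}
F=\sqrt2\,\ket{u}\bra{\Gamma}+\sqrt2\,\ket{\Gamma}\bra{v},\qquad
\ket{\Gamma}=\frac{\ket{+-}+\ket{-+}}{\sqrt2},
\end{equation}
where $\ket{u}=\tau^{-1}\ket{++}+\tau\ket{--}$ and $\ket{v}=\tau\ket{++}+\tau^{-1}\ket{--}$. The Bell state $\ket{\Gamma}$ has $ZZ'=1$ and $XX'=-1$. We write $\Gamma$ for its projector.

The test applies $F$, measures $X$ on both blocks, and succeeds if the filter is heralded and the two results agree. The measurement operator $G$ for agreement is diagonal in the $X$ basis. It is at least $1-2p_X$ on $\ket{++}$ and $\ket{--}$, and at most $2p_X$ on the other two states. Hence
\begin{equation}
F^\dagger GF=2\bra{u}G\ket{u}\,\Gamma+2\bra{\Gamma}G\ket{\Gamma}\,\ket{v}\bra{v}.
\end{equation}
Since $\ket{u}$ and $\ket{v}$ have the same norm, the second term carries at most a fraction $2p_X/(1-2p_X)$ of the trace. For any $\delta>0$ we can therefore choose the block, and then the reflectivities, so that the measurement operator $E$ for success obeys
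\begin{equation}
\Tr[(1-\Gamma)E]\le\delta\,\Tr E,\qquad p\equiv\tfrac14\Tr E>0 .
\label{test}
\end{equation}

To obtain a deterministic {\em Bell measurement} we try the test many times. We use the parity code \cite{parity} with an adaptive strategy of the kind studied in Refs.~\cite{LRJ,Hilaire}, but build the code from blocks of two very different sizes. A {\em register} consists of $K$ pairs of blocks, each pair having a leaf $\ell_j$ and a stem $s_j$. It holds one logical qubit,
\begin{equation}
\ket{z}_L=\bigotimes_{j=1}^K\frac{\ket{++}_{\ell_js_j}+(-1)^z\ket{--}_{\ell_js_j}}{\sqrt2},\qquad z=0,1 .
\label{register}
\end{equation}
On this code space
\begin{equation}
X_{\ell_j}X_{s_j}=1,\qquad Z_L=Z_{\ell_j}Z_{s_j}\quad\mbox{for every }j,\qquad X_L=\prod_jX_{s_j}.
\label{stab}
\end{equation}
Any $K-1$ of the leaves are maximally mixed and uncorrelated with the logical qubit. This is because tracing out the remaining pair removes the coherence between the two values of $z$, and for fixed $z$ each pair is maximally entangled.

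Given two registers, apply the test to $(\ell_j,\ell_j')$ for $j=1,\dots,K-1$. The tests succeed independently, each with probability $p$. Let $j$ label the first success. Measure $s_j$ and $s_j'$ in the $Z$ basis, with results $z_j,z_j'=\pm1$, and all other stems in the $X$ basis, with results $x_i,x_i'$. Then report
\begin{equation}
Z_LZ_L'=z_jz_j',\qquad X_LX_L'=-\prod_{i\ne j}x_ix_i' .
\label{report}
\end{equation}

Suppose that the input is a logical Bell state $\ket{\Phi}$ and that the stems are read perfectly. Let $C_j$ be the projector, acting on the stems, onto the results for which Eq.~\ref{report} is correct. Eq.~\ref{stab} gives $C_j\ket{\Phi}=\Gamma_j\ket{\Phi}$, where $\Gamma_j$ acts on the $j$th pair of leaves. The probability of a first success at $j$ followed by a wrong report is thus
\begin{equation}
\bra{\Phi}(1-\Gamma_j)E_j(1-\Gamma_j)\prod_{i<j}(1-E_i)\ket{\Phi}\le\delta\,p\,(1-p)^{j-1},
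\end{equation}
by Eq.~\ref{test}. We sum over $j$, and allow for the failure of all the tests and for a readout error of at most $\delta_s$ on each stem. The total error probability is then at most
\begin{equation}
\delta+(1-p)^{K-1}+2K\delta_s .
\label{total}
\end{equation}
We choose the leaves to make $\delta$ small, which fixes $p$. We then choose $K$, and finally choose the stems so that $K\delta_s$ is small. The stems take no part in the tests, so enlarging them does not reduce $p$. All four Bell states are therefore identified with arbitrarily small error. As the code space is four dimensional, the measurement on it approaches the ideal Bell measurement.

A universal set of gates now follows by teleportation \cite{GC}. Each qubit is held in a register together with a classically stored Pauli correction. Every logical state of finitely many registers lies in the span considered below Eq.~\ref{A}, and so is preparable. This supplies $\ket{0}_L$ and the resource states that teleport a qubit through the identity, the Hadamard gate, $S=\mathrm{diag}(1,i)$, $T=\mathrm{diag}(1,e^{i\pi/4})$ and CNOT. Since $TXT^\dagger\propto SX$, a $T$ gate is completed by a second teleportation, through $S^\dagger$ or the identity as the known Pauli correction requires. Waiting steps and Pauli gates use the identity resource. A $Z_L$ measurement is a Bell measurement against a fresh $\ket{0}_L$.

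Each resource is attempted a fixed number of times, large enough that the chance of no success is negligible, and a successful copy is switched in. Every logical operation is then a fixed, finite optical circuit with two properties. First, on inputs in the code space it is as close as we like to the ideal operation, in diamond norm. Second, its output registers come untouched from a fresh resource. Whatever the input, they lie in the code space except with arbitrarily small probability.

To show that this is scalable we use the threshold theorem for local noise \cite{AGP,AKP}. Expand the joint evolution of the qubits and a bath as a sum over fault paths. The noise is called local with strength $\varepsilon$ if, for any $k$ specified circuit locations, the sum of the paths that are faulty at all of them has norm at most $\varepsilon^k$. The theorem provides a constant $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, a circuit of size $L$ can be simulated to fixed accuracy with overhead polylogarithmic in $L$.

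We must check that leakage from the code space does not spoil this condition. The idea that teleportation confines leakage is from Ref.~\cite{AT}. Write the full state space of a register and its Pauli correction as the corrected logical qubit times a bath, in such a way that the projector $P$ onto the code space acts on the bath alone. Let $V$ be an isometric dilation of one of our operations. By the two properties above and the continuity of dilations \cite{KSW}, for any $0<\epsilon<1$ we can arrange that
\begin{equation}
\|(V-V_0)P_1P_2\|\le\epsilon,\qquad\|(1-P_w)V\|\le\epsilon .
\label{two}
\end{equation}
Here $1$ and $2$ label the inputs (we put $P_i=1$ for an absent input) and $w$ is any output register. The isometry $V_0$ performs the ideal operation on the qubits, acts separately on the bath, and has its outputs in the code space.

The sum over paths that are faulty at $k$ given locations is the circuit with $V-V_0$ at those locations and $V$ elsewhere. At each of the $k$ locations insert
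\begin{equation}
1=P_1P_2+(1-P_1)+P_1(1-P_2).
\end{equation}
The first term makes the factor at that location have norm at most $\epsilon$. Each of the other terms contains a projector $1-P_w$, which we move back to the operation that produced register $w$. The factor there then has norm at most $\epsilon$, by Eq.~\ref{two} and $(1-P_w)V_0=0$. A location can be selected in this way only by itself and by its two successors at most. Each of the $3^k$ terms thus has at least $k/3$ small factors. The remaining factors have norm at most $2$ at the given locations and at most $1$ elsewhere.

The noise is therefore local with strength $6\epsilon^{1/3}$. We fix $\epsilon$ once and for all so that this is below $\varepsilon_0$. Each logical operation then has a cost independent of $L$, which proves the result for cat states.

Now let us turn to other sources. It is enough to show that some even cat state is preparable. For single photons take $m$ of them and put $A=m^{-1/2}\sum_ja_j$. The state $A^{m-k}\ket{1,\dots,1}$ is proportional to the equal superposition of all ways of placing $k$ photons in distinct modes. Its fidelity with the state that has $k$ photons in mode $A$, and vacuum in the orthogonal modes, is $\prod_{i<k}(1-i/m)$. This tends to one as $m\to\infty$. A filter $f(A)$ can therefore approximate any finite superposition of number states, and so any cat state.

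For a general source let $M$ be the closed span of the vectors $a^k\ket{\psi}$, $k\ge0$. Every state in $M$ is preparable, so we are done if $M$ is the whole Fock space. This is the case for a squeezed Gaussian state, which obeys $a\ket{\psi}=(\xi a^\dagger+\zeta)\ket{\psi}$ with $\xi\neq0$. The vectors $a^k\ket{\psi}$ then span all polynomials in $a$ and $a^\dagger$ acting on $\ket{\psi}$, and these include a complete set of squeezed number states.

Suppose then that Eq.~\ref{tail} holds and that $M$ is not the whole space. We will show that $M$ contains two different coherent states or a displaced single photon, unless $\ket{\psi}$ is itself coherent. The argument adapts a classical one from the spectral synthesis of entire functions \cite{KT}.

Let $\cal A$ be the algebra of entire functions $g(z)=\sum_kg_kz^k$ that satisfy $|g(z)|\le Be^{C|z|^2}$ for some $B$ and $C$. Cauchy's estimate gives $|g_k|\le B(2eC)^{k/2}/\sqrt{k!}$. We also have $\sum_kt^k\|a^k\psi\|^2/k!=\langle(1+t)^{\hat n}\rangle$. By the Cauchy--Schwarz inequality the series for $g(a)\psi$ converges in $M$, with
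\begin{equation}
\|g(a)\psi\|^2\le2B^2\,\bra{\psi}(1+4eC)^{\hat n}\ket{\psi}.
\label{calc}
\end{equation}
As $a$ is a closed operator, multiplying $g$ by $z$ multiplies this vector by $a$. If $g(a)\psi=0$, it follows that $(hg)(a)\psi=0$ for polynomials $h$. Applying Eq.~\ref{calc} to the Taylor remainders extends this to all $h\in\cal A$.

Choose $\ket{\phi}\ne0$ orthogonal to $M$, and put $g(z)=\sum_k\langle\phi|k\rangle z^k/\sqrt{k!}$, which belongs to $\cal A$. Then $\bra{0}a^jg(a)\ket{\psi}=\bra{\phi}a^j\ket{\psi}=0$ for all $j$, so $g(a)\psi=0$. Writing $g_w(z)=[g(z)-g(w)]/(z-w)$, we define
\begin{equation}
R(w)=-\frac{g_w(a)\psi}{g(w)},\qquad\mbox{so that}\qquad(a-w)R(w)=\psi .
\label{res}
\end{equation}
This is a meromorphic function of $w$ with values in $M$. Because $(hg)_w=h(w)g_w+h_wg$, it is unchanged when $g$ is replaced by $hg$, for any non-zero $h\in\cal A$.

We next show that $R(w)$ tends to zero on a sequence of large circles. For any $q\in\cal A$ there are constants $B'$ and $C'$ such that
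\begin{equation}
|q_w(z)|\le B'\,\frac{1+|q(w)|}{1+|w|}\,e^{C'|z|^2}.
\label{quot}
\end{equation}
For $|z-w|\ge1$ this follows from $1+|w|\le(2+|z|)|z-w|$. For $|z-w|<1$ it follows from Cauchy's estimate for $q'$ and $1+|w|\le2+|z|$. Taking $q=hg$ and using Eq.~\ref{calc} gives $\|R(w)\|\le c_q(1+1/|q(w)|)/(1+|w|)$, with $c_q$ independent of $w$.

The minimum modulus theorem \cite{Levin} states that a non-zero $g\in\cal A$ obeys $|g(w)|\ge e^{-C_0|w|^2}$, for some $C_0>0$, on a sequence of circles $|w|=\rho_j\to\infty$. At each point of these circles one of the four functions $q(z)=g(z)\exp(2C_0i^lz^2)$, $l=0,1,2,3$, has modulus at least one. Hence $R(w)\to0$ uniformly on the circles.

Suppose that $R$ has no singularity other than at most one simple pole, at $w=\mu$. The maximum principle then gives $R(w)=y/(w-\mu)$ for some vector $y$. Eq.~\ref{res} forces $y=-\psi$ and $a\psi=\mu\psi$, so the source is coherent. For any other source $R$ has two distinct poles or a multiple pole.

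The Laurent coefficients of $R$ lie in $M$. By Eq.~\ref{res} the leading coefficient $y$ at a pole $\mu$ obeys $(a-\mu)y=0$, so $M$ contains the coherent state $\ket{\mu}$. With two distinct poles, $M$ therefore contains a displaced even cat state. At a multiple pole the next coefficient $y'$ obeys $(a-\mu)y'=y$, so $M$ contains $D(\mu)\ket{1}$. In either case a cat state is preparable, as required.

For single photons we can also dispense with displacements, so that our components are among those allowed in Ref.~\cite{VBR}. We use polarisation qubits and replace three ingredients.

The first is the supply of resources. Interfering photons in pairs gives $\ket{2,0}+\ket{0,2}$ in each of three pairs of modes $(h_j,v_j)$. Apply the undisplaced subtractions $\prod_j(h_j+v_{j+1})$, with $j$ taken cyclically, as in the ``sculpting'' of Ref.~\cite{sculpt}. Every mixed term contains some product $h_jv_j$, which annihilates the state. The GHZ state $\ket{HHH}+\ket{VVV}$ is thus preparable for any $\eta>0$. A coincidence behind a balanced beamsplitter projects two photonic qubits exactly onto the singlet, again for any $\eta>0$, because both photons must have been detected. This projection and single qubit rotations turn two GHZ states into the resource for a controlled sign gate, and allow post-selected teleportation through it \cite{GC}. Every state of polarisation qubits is therefore preparable.

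The second ingredient is the leaf, which is now a single photon. The same coincidence, preceded by a fixed rotation, gives Eq.~\ref{test} with $\delta=0$.

The third is the stem, for which we take $\ket{\pm}_B\propto(\ket{H}^{\otimes k}\pm\ket{V}^{\otimes k})^{\otimes2^k}$ \cite{parity}. Reading $X$ requires one group of $k$ photons to be detected completely, in the diagonal basis. Reading $Z$ requires one photon from every group. The failure probabilities are at most $\exp[-(2\eta)^k]$ and $[2(1-\eta)]^k$ respectively, and both vanish as $k\to\infty$ when $\eta>1/2$. The argument from Eq.~\ref{register} onwards is unchanged.

It remains to show that one half cannot be improved. This is the familiar cloning argument \cite{Mehboudi}. Suppose that two parties each receive some modes, in any joint state, and each chooses one of two measurement procedures. Any procedure within our rules amounts to a loss of transmission $\eta$ on the modes received, followed by some measurement. If $\eta\le1/2$ this loss can be written as a balanced beamsplitter followed by a transmission $2\eta$. Each party could then run one procedure on the transmitted light and the other on the reflected light, obtaining both results with the correct statistics. The four results have a joint distribution, so the CHSH combination is at most $2$. Two accurate logical qubits would give nearly $2\sqrt2$, as our registers do for $\eta>1/2$. This completes the proof.

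Other sources of error include (i) dark counts, (ii) loss in the switches, delay lines and beamsplitters, and (iii) random phase shifts. The first bound in Eq.~\ref{two} concerns a fixed finite circuit acting on a finite dimensional space, and the second concerns a fixed resource state. Both therefore vary continuously with the strength of such errors, if these act independently on each component. For each source and each $\eta>1/2$ a positive level of them is tolerated, although it may be extremely small.

The result has three limitations. The constant cost of a logical operation is enormous, since the blocks are large and the filters rarely succeed, so the construction is a proof of principle. The converse excludes logical qubits but does not provide a classical simulation for $\eta\le1/2$. Finally, we have not settled the case of non-Gaussian sources that violate Eq.~\ref{tail}.

In this letter we have found the exact source and detector efficiency needed for fault tolerant computation with superposed coherent states and linear optics. It is one half, whatever the amplitude, and it is shared by single photons, squeezed light and all finite non-trivial superpositions of coherent states. Among these sources the choice affects the overhead but not the threshold. How closely that threshold can be approached at a practical cost remains open.

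\end{document}
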